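\documentclass{llncs}
\usepackage{amsmath,amssymb,mathtools,times}

\newcommand{\q}[1]{\ulcorner #1\urcorner}
\newcommand{\ba}[1]{\overline{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\out}[2]{\ba{#1}\langle #2\rangle}
\newcommand{\prl}{\mathbin{|}}
\newcommand{\bang}{{!}}
\newcommand{\run}{\mathit{run}}
\newcommand{\fn}{\mathit{fn}}
\newcommand{\lts}[1]{\xrightarrow{#1}}
\newcommand{\Lts}[1]{\xRightarrow{#1}}
\newcommand{\nm}[1]{\mathit{#1}}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\key}{\nm{cap}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Names}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pf}{\approx_{\mathrm{pf}}}

\begin{document}

\title{No Fully Abstract Compositional Encoding of Passivation into First-Order Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Process passing can be compiled into name passing, and much of the theory of the
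higher-order $\pi$-calculus rests on this fact. We prove that such a reduction is
impossible for the \emph{higher-order $\pi$-calculus with passivation and restriction}.
No computable, compositional translation into the $\pi$-calculus preserves both barbed
congruence and, up to weak bisimilarity, the signals that a system emits. Earlier
negative results for this calculus concern particular classes of tests. Ours allows
parallel composition to be translated by an arbitrary context. It also holds with any
effective transition system as the target, and so excludes fully abstract labelled
semantics from which parallel composition can be computed. The proof combines the
recursion theorem with a new law of the calculus, in which a redundant communication is
simulated by different moves according to how the context has nested its locations.
\end{abstract}

\section{Introduction}

\subsection{Background}

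Checkpointing a service, cloning a virtual machine and restarting a failed node all turn
a running computation into data. Calculi such as Homer~\cite{homer} and Kell~\cite{kell}
model this by \emph{passivation}. The construct is isolated in
HO$\pi$P~\cite{lss09,lss11}, which extends the higher-order $\pi$-calculus with located
processes $a[P]$. Such a process behaves like $P$, but it can also be stopped and sent on
channel $a$, after which the receiver may discard it, move it or run it twice.
Restriction does not commute with locations. Cloning $a[\nu c.P]$ gives each copy its own
$c$, whereas cloning $\nu c.a[P]$ gives two copies that share $c$. A scope grows only
when a message carries the name out of it.

The reference equivalence for these calculi is reduction-closed barbed
congruence~\cite{honda}, written $\cong$ here. Its definition quantifies over all
contexts. Without passivation, this quantification can be removed by a \emph{reduction to
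first order}. Sangiorgi~\cite{thesis,context} replaced each transmitted process by a
reference to it, and obtained a compositional encoding into the $\pi$-calculus together
with the theory of normal bisimulation. Jeffrey and Rathke~\cite{jr} recast the idea as a
transition system whose labels carry only names and references. Its bisimilarity is fully
abstract, and a composition lemma recovers the reductions of $P\prl Q$ from complementary
transitions of $P$ and $Q$.

References are too weak once locations are present. Vivas and Dam~\cite{vivas} observed
that Sangiorgi's encoding already breaks down under static operators such as blocking,
and they regained a reduction by transmitting and interpreting syntax trees. Lenglet,
Schmitt and Stefani~\cite{lss09,lss11} gave a normal bisimilarity for passivation without
restriction. With restriction, they showed that large classes of test processes cannot
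yield one. Pi\'erard and Sumii~\cite{ps11} therefore turned to environmental
bisimulations, which they proved sound for HO$\pi$P under a condition on environments.
After replacing restriction by name creation they obtained completeness as
well~\cite{ps12}, and Koutavas and Hennessy~\cite{kh} gave a fully abstract first-order
transition system for passivation with generated names. To our knowledge, it has remained
open whether HO$\pi$P itself can be reduced to first order by some more elaborate
encoding.

\subsection{Our contribution}

We show that it cannot. By Corollary~\ref{cor:pi}, no computable translation from
HO$\pi$P into the $\pi$-calculus (1)~maps congruent processes to congruent processes,
(2)~translates parallel composition and restriction by contexts, and (3)~preserves, up to
weak bisimilarity, the behaviour of systems that do nothing but emit signals.

Condition (1) is one half of full abstraction. The contexts in (2) are arbitrary: they
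may contain a central interpreter, and they may guard or replicate their holes. The
translation may also introduce divergence. This sets the result apart from separations in
the style of Palamidessi~\cite{pala}, which require parallel composition to be translated
homomorphically. Lybech~\cite{lybech} has separated another higher-order calculus from the
$\pi$-calculus, but his source language is reflective and can turn processes into names.

The corollary follows from Theorem~\ref{thm:main}, which does not mention the
$\pi$-calculus. Suppose that every process is given, computably, a state of some
effective transition system. The theorem says that either some congruent processes
receive inequivalent states, or no program interacting with the states of $P$ and $Q$ can
reproduce the behaviour of their composition.

\paragraph*{Hidden locations}
Consider three processes $J$, $K$ and $L$, each pair of which shares private names. A
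\emph{host} may run them in either of two layouts:
\[
A:\quad l[J\prl L]\prl K \qquad\qquad B:\quad J\prl l[L\prl K].
\]
If the host never passivates its private location $l$, the layouts are equivalent.
Whether it ever does so is undecidable. A computable semantics that respects $\cong$
therefore cannot force the host to disclose its layout before $J$ and $K$ communicate.

\paragraph*{A redundant communication}
We let $J$ and $K$ communicate in several ways. Move 0 is plain. Move 1 also extrudes a
new name $c$ that only $J$'s side retains. This is observable in layout $A$, because
cloning $l$ then gives two copies that share $c$ but not an older name $u$ of $J$ and
$L$. In layout $B$ the scope of $u$ covers that of $c$, and move 1 looks plain. Move 2 is
symmetric, with an older name $v$ of $K$ and $L$. The scopes of $u$ and $v$ both contain
$L$, so they are nested, and at least one of moves 1 and 2 looks plain in any layout. A
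further move deals with contexts that have separated $L$ from $J$ or $K$. It follows that
move 0 can be deleted without changing the congruence class
(Proposition~\ref{prop:law}). However, \emph{which} move replaces it depends on the
layout.

\paragraph*{Diagonalisation}
A semantics must then treat the systems with and without move 0 alike, while it is still
ignorant of the layout. We attach recursively enumerable behaviours to the moves and use
the recursion theorem twice. The first construction shows that the semantics cannot
consistently pass off moves 1 and 2 as move 0. The second forces it to keep move 0 in a
system where that move turns out to be redundant.

\subsection{Overview of the paper}

Section~\ref{sec:calc} recalls HO$\pi$P. Section~\ref{sec:laws} proves the congruences
that we need. Section~\ref{sec:sem} defines first-order semantics and proves the
impossibility results. The examples of Section~\ref{sec:ex} show that none of the
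theorem's three requirements can be dropped, and Section~\ref{sec:conc} discusses its
limits.

\section{Higher-order $\pi$-calculus with passivation}
\label{sec:calc}

\subsection{Syntax}

We use the presentation of~\cite{ps11}, writing $\q P$ for the process $P$ seen as a
term:
\[
\begin{array}{lcl}
P,Q &::=& 0 \;\mid\; a(X).P \;\mid\; \out aN.P \;\mid\; (P\prl Q) \;\mid\; a[P]
 \;\mid\; \nu a.P \;\mid\; \bang P \;\mid\; \run(N)\\
N &::=& X \;\mid\; \q P
\end{array}
\]
A process is \emph{closed} if it has no free variables, and $\fn(P)$ is its set of free
names. We write $\ba a.P$ for $\out a{\q 0}.P$, write $a.P$ for $a(X).P$ with $X$ unused,
and omit trailing $0$'s. The process
$\pr{Dead}(a_1,\dots,a_n)=\nu z.z.\ba{a_1}.\cdots.\ba{a_n}$ has no transitions and serves
to keep names free.

Structural congruence $\equiv$ is generated by $\alpha$-conversion, the commutative
monoid laws for $\prl$ and $0$, and the laws $\nu a.0\equiv 0$,
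$\nu a.\nu b.P\equiv\nu b.\nu a.P$, $\bang P\equiv\bang P\prl P$, and
$\nu a.(P\prl Q)\equiv P\prl\nu a.Q$ for $a\notin\fn(P)$. As usual, it preserves free
names and commutes with transitions.

\subsection{Labelled transition system}

The axioms are
\[
\begin{array}{c@{\qquad\qquad}c}
a(X).P\lts{a(N)}P\{N/X\} & \out aN.P\lts{\out aN}P\\[2pt]
a[P]\lts{\out a{\q P}}0 & \run(\q P)\lts{\tau}P
\end{array}
\]
and the rules, omitting symmetric ones, are
{\small
\begin{gather*}
\frac{P\lts\alpha P'\quad \nm{bn}(\alpha)\cap\fn(Q)=\emptyset}{P\prl Q\lts\alpha P'\prl Q}
\qquad
\frac{P\lts\alpha P'}{a[P]\lts\alpha a[P']}
\qquad
\frac{P\lts\alpha P'\quad a\notin \nm n(\alpha)}{\nu a.P\lts\alpha\nu a.P'}
\qquad
\frac{\bang P\prl P\lts\alpha P'}{\bang P\lts\alpha P'}\\[4pt]
\frac{P\lts{\nu\ti b.\out aN}P'\quad c\ne a\quad c\in\fn(N)\setminus\ti b}
{\nu c.P\lts{\nu\ti b,c.\out aN}P'}
\qquad
\frac{P\lts{\nu\ti b.\out aN}P'\quad Q\lts{a(N)}Q'\quad\ti b\cap\fn(Q)=\emptyset}
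{P\prl Q\lts\tau\nu\ti b.(P'\prl Q')}
\end{gather*}}%
Weak transitions $\Lts{}$ and $\Lts{\alpha}$ are defined as usual, and extend to words of
visible labels.

We shall use a geometric reading of these rules. Bound names are kept pairwise distinct
and distinct from free names, so they are renamed whenever a term is copied. A subterm is
\emph{active} if only parallel compositions, restrictions and locations lie above it. A
\emph{box} is a subterm of the form $a[P]$, $\q P$ or $\bang P$. After finitely many
active replications have been unfolded, a reduction is either a $\run$ step or a
communication between an active sender (an output or a location) and an active input
outside it. The smallest subterm containing both parties is their \emph{junction}. The
binders of the free names of the message that lie between the junction and the sender
move to just above the junction. No other binder moves, except as part of the message.

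\subsection{Barbed congruence}

A \emph{barb} of $P$ is the subject of one of its visible transitions, together with the
direction.

\begin{definition}
Reduction-closed barbed congruence $\cong$ is the largest symmetric relation on closed
processes such that $P\cong Q$ implies:
\begin{enumerate}
\item if $P\lts\tau P'$, then $Q\Lts{}Q'$ for some $Q'$ with $P'\cong Q'$,
\item every barb of $P$ is a barb of some $Q'$ with $Q\Lts{}Q'$, and
\item $C[P]\cong C[Q]$ for every context $C$ that yields closed processes.
\end{enumerate}
\end{definition}
It is an equivalence containing $\equiv$, and it is finer than the barbed equivalence
of~\cite{ps11}. Hence a translation that preserves the latter also identifies
$\cong$-related processes.

We prove congruences with templates. A \emph{piece} is a pair of closed processes, called
its left and right halves. A \emph{template} $\Gamma$ is a process in which pieces may
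occur as constants. Its \emph{readings} $\Gamma^L$ and $\Gamma^R$ are obtained by taking
all the left, or all the right, halves. The description of reductions above applies to
readings if we treat pieces as atomic: an active piece may reduce by itself, or act as
the sender or the receiver of a communication. A class of templates induces the relation
$\{(P,Q)\mid P\equiv\Gamma^L,\ Q\equiv\Gamma^R\}$. To show that this relation is included
in $\cong$, we check the three clauses for it and for its converse.

\section{Congruences of HO$\pi$P}
\label{sec:laws}

Fix eight \emph{signals} $\nm{go}$, $\nm{ask}$, $\nm{tick}$, $\nm{end}$, $\nm{yes}$,
$\nm{pick}$, $\nm{hit}$, $\nm{dup}$ and three \emph{ports} $\nm{boot}$, $\nm{left}$,
$\nm{right}$. Let $\Names$ be the set of these eleven names, and let
\[
P\parallel Q=\nu\nm{boot}.\nu\nm{left}.\nu\nm{right}.(P\prl Q).
\]

\subsection{Sealed processes}

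\begin{definition}
A closed process $S$ is \emph{sealed} if each of its derivatives (including $S$) has the
same free names as $S$ and only has transitions labelled $\tau$ or $\out\sigma{\q0}$.
We abbreviate the latter label to $\sigma$.
\end{definition}

\begin{lemma}\label{lem:sealed}
Weakly bisimilar sealed processes with the same free names are congruent.
\end{lemma}
\begin{proof}
Take all templates whose pieces are such pairs. This class is closed under contexts. The
halves of a piece have the same free names, so a communication moves the same binders in
both readings. A reduction in which no piece makes a transition can thus be performed by
both readings; pieces are at most copied, erased or injectively renamed. In any other
reduction, one half of an active piece performs $\tau$, or sends $\q0$ to an input of the
template. The other half answers in place by a weak transition, and the results form a
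piece again. Barbs are matched in the same way. \qed
\end{proof}

A \emph{program} has finitely many counters, initially zero, and finitely many numbered
instructions. An instruction increments a counter, tests and decrements a counter,
chooses internally between two successors, emits a name, or stops. Configurations form a
transition system in which all steps but emissions are silent. The next encoding adapts
that of Minsky machines in~\cite{hocore}.

\begin{lemma}\label{lem:prog}
From a program $\Pi$ and a finite set $\Delta$ containing the names it emits, one can
compute a sealed process with free names $\Delta$ that is weakly bisimilar to $\Pi$.
\end{lemma}
\begin{proof}
Use a name $k_h$ for each instruction $h$, a name $n_r$ for each counter $r$, and two
names $z,z'$. A counter is a pending message $\out{n_r}N$, where the numeral $N$ is built
from
\[
\nm{zero}=\q{z(U).z'(V).\run(U)},\qquad
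\nm{suc}_r(X)=\q{z(U).z'(V).(\out{n_r}X\prl\run(V))}.
\]
An instruction $h$ with successors $i,j$ becomes
\[
\begin{array}{l@{\quad}l}
\text{increment:}&\bang k_h.n_r(X).(\out{n_r}{\nm{suc}_r(X)}\prl\ba{k_i})\\
\text{test:}&\bang k_h.n_r(X).\bigl(\run(X)\prl
 \out z{\q{\out{n_r}X\prl\ba{k_i}}}.\out{z'}{\q{\ba{k_j}}}\bigr)\\
\text{choice:}&\bang k_h.\ba{k_i}\prl\bang k_h.\ba{k_j}\\
\text{emit }\sigma\text{:}&\bang k_h.\ba\sigma.\ba{k_i}
\end{array}
\]
and a stop instruction becomes $0$. Put these in parallel with the counters, $\ba{k_1}$
and $\pr{Dead}(\Delta)$, and restrict the auxiliary names. Each step of $\Pi$ is carried
out by a finite sequence of transitions. Up to $\equiv$, the only branching is the single
transition that implements a choice. This gives the bisimulation. \qed
\end{proof}

Let $\W=(W_0,W_1,\dots)$ be a uniformly recursively enumerable (r.e.)\ sequence of
subsets of $\Nat$, given by an index. Let $\pr{Menu}(\W)$ encode the following program,
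with $\Delta=\{\nm{go},\nm{ask},\nm{tick},\nm{end},\nm{yes}\}$. Each $*$ is an internal
choice.
\begin{quote}
while $*$ do $i:=i+1$;\quad emit $\nm{go}$;\quad emit $\nm{ask}$;\\
while $*$ do (emit $\nm{tick}$; $n:=n+1$);\quad emit $\nm{end}$;\\
search deterministically for $n$ in $W_i$;\quad if it is found, emit $\nm{yes}$;\quad stop.
\end{quote}
Write $\nm{word}(n)=\nm{ask}\cdot\nm{tick}^n\cdot\nm{end}\cdot\nm{yes}$. Any state
reached by the trace $\nm{go}$ has a definite $i$, and it has the trace $\nm{word}(n)$
exactly when $n\in W_i$.

\begin{lemma}\label{lem:menu}
If every member of each of $\W$ and $\W'$ occurs infinitely often in the other, then
$\pr{Menu}(\W)\cong\pr{Menu}(\W')$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sealed} and~\ref{lem:prog}, it suffices to show that the programs are
weakly bisimilar. Relate all configurations within the first loop. When one side leaves
it with index $i$, the other silently counts up to an index of the same set. They then
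proceed in step until the searches, which are silent and have the same outcome. \qed
\end{proof}

\subsection{Hosts}

For a sealed process $T$ whose only free name is $t$, define
\begin{align*}
\pr{Dup}(T)&=\nu t.\bigl(T\prl t.\ba{\nm{dup}}.l(Z).(\run(Z)\prl\run(Z))\bigr)\\
\pr{Host}_A(T)&=\pr{Dead}(\Names)\prl\nm{boot}(X).\nu l.\bigl(\,
 l[\run(X)\prl\nm{left}(Z).\run(Z)]\\
&\hspace{11.5em}\prl\nm{right}(Z).\run(Z)\prl\pr{Dup}(T)\bigr)
\end{align*}
and obtain $\pr{Host}_B(T)$ by exchanging $\nm{left}$ and $\nm{right}$. Let $T_\bot$
encode the program that stops at once, and $T_\top$ the program that emits $t$ and stops.
Let $T_n$ encode a deterministic program that simulates the $n$-th Turing machine and, if
it halts, emits $t$ and stops. Put
\[
\pr{Host}_A=\pr{Host}_A(T_\top),\quad
\pr{Host}_B=\pr{Host}_B(T_\top),\quad
\pr{Host}_\infty=\pr{Host}_A(T_\bot).
\]

\begin{lemma}[Host lemma]\label{lem:host}
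Let $w\in\{A,B\}$. If the $n$-th machine halts, then $\pr{Host}_w(T_n)\cong\pr{Host}_w$.
Otherwise $\pr{Host}_w(T_n)\cong\pr{Host}_\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sealed}, $T_n$ is congruent to $T_\top$ or to $T_\bot$ respectively. It
remains to prove $\pr{Host}_A(T_\bot)\cong\pr{Host}_B(T_\bot)$.

Consider processes $P$ in which some distinguished bound names occur only as location
names, or inside closed subterms that have no transitions. We treat those subterms as
atomic. This class is closed under reductions and contexts. It contains both hosts, with
$l$ distinguished, because $\pr{Dup}(T_\bot)$ has no transitions. Let $P^\flat$ result
from replacing each location $l[R]$ with a distinguished name by $R\prl\pr{Dead}(l)$.
Corresponding subterms have the same free names. No input on $l$ can ever be performed,
so $l[R]$ is never passivated itself and takes part in reductions exactly as
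$R\prl\pr{Dead}(l)$ does. Hence $P$ and $P^\flat$ have corresponding reductions and the
same barbs, and $P\cong P^\flat$. Finally,
$\pr{Host}_A(T_\bot)^\flat\equiv\pr{Host}_B(T_\bot)^\flat$. \qed
\end{proof}

\subsection{A redundant communication}

The term $\key(s)=\q{\bang\ba s}$ is a capability to send on $s$. We need two devices:
\begin{align*}
\pr{Probe}(u,c)&=\ba{\nm{pick}}.\nu t.\bigl(\ba t\prl t.(\bang\ba u\prl\bang\ba c)
 \prl t.(\bang u.\ba{\nm{hit}}\prl\bang c.\ba{\nm{hit}})\bigr)\\
\pr{Test}^\kappa_M(s,Y)&=\nu t.\nu l.\bigl(l[\run(Y)]\prl\bang t.M
 \prl\textstyle\prod_{R\in\nm{modes}(\kappa)}\bang l.l[R]\bigr)
\end{align*}
where $\kappa\in\{\mathrm{seq},\mathrm{par}\}$ and
\[
\nm{modes}(\mathrm{seq})=\{\run(Y),\ s.(\ba t\prl\run(Y))\},\quad
\nm{modes}(\mathrm{par})=\nm{modes}(\mathrm{seq})\cup\{s.\ba t\prl\run(Y)\}.
\]
A probe becomes either a sender or a listener, so $\nm{hit}$ requires two probes with a
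common channel. A test may change its mode at any time, and it can release $M$ after an
input on $s$. Given $Y=\key(s')$, the two kinds of test differ only if $s=s'$, when a par
test can trigger itself. This mimics the familiar failure of the expansion law under
substitution~\cite{pi}.

Given closed processes $M_0,M_1,M_2$, define
\begin{align*}
\pr{Wait}^\kappa_M(x,s,u,c)&=x(Y).(\pr{Probe}(u,c)\prl\pr{Test}^\kappa_M(s,Y))\\
\pr{Fwd}(y,Y,v,d)&=\out yY.\pr{Probe}(v,d)\\
L(x,y,u,v)&=y(Y).\out xY.\pr{Dead}(u,v)\\[3pt]
J_0&=\bang\nu s.\out e{\key(s)}.\pr{Wait}^{\mathrm{par}}_{M_0}(x,s,u,u)\\
J_1&=\bang\nu s.\out e{\key(s)}.\nu c.\out g{\key(c)}.
 \pr{Wait}^{\mathrm{par}}_{M_1}(x,s,u,c)\\
J_2&=\bang\nu s.\out{e'}{\key(s)}.\pr{Wait}^{\mathrm{par}}_{M_2}(x,s,u,u)\\
J_3&=\bang\nu s.\out e{\key(s)}.\pr{Wait}^{\mathrm{seq}}_{M_1}(x,s,u,u)\\
J^-&=J_1\prl J_2\prl J_3\prl\bang f\qquad\qquad J^+=J_0\prl J^-\\
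K&=\bang e(Y).\pr{Fwd}(y,Y,v,v)\prl
 \bang e'(Y).\nu d.\out f{\key(d)}.\pr{Fwd}(y,Y,v,d)\prl\bang g
\end{align*}
and let $\pr{Sys}^\pm(M_0,M_1,M_2)$ be
\[
\pr{Dead}(\Names)\prl\ba{\nm{boot}}\bigl\langle
\q{\nu e\,e'f\,g\,x\,y\,u\,v.(L(x,y,u,v)\prl\out{\nm{left}}{\q{J^\pm}}
\prl\out{\nm{right}}{\q K})}\bigr\rangle .
\]
Each $J_o$ opens a \emph{session} $s$ by sending its capability to $K$. The capability
travels back through the \emph{link} $L$ and is tested against $s$. The messages on $f$
and $g$ are discarded; their only effect is to extrude $d$ and $c$.

\begin{proposition}\label{prop:law}
For every closed $M$, we have $\pr{Sys}^+(M,M,M)\cong\pr{Sys}^-(M,M,M)$.
\end{proposition}
\begin{proof}
We describe a class of templates and then check all reductions.

\smallskip\noindent\emph{Pieces.}
Reserve infinitely many \emph{private} names of each of the following sorts: one sort for
each of $e,e',f,g,x,y$, then base names ($u,v$), sessions ($s,s'$) and probe names
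($c,d$). Some probe names are called \emph{ghosts}. In our templates, private names are
bound and are used only by pieces. Pieces have the forms below, for all well-sorted
parameters, all closed $M$ without private names, and all non-private names in the roles
of $\nm{pick}$ and $\nm{hit}$. We omit the subscript $M$. The last parameter of
$\pr{Wait}$, $\pr{Fwd}$ and $\pr{Probe}$ is either a probe name or equal to the base name
before it.
\begin{itemize}
\item $J$, with left half $J^+$ and right half $J^-$, and $K$.
\item $L(x,y,u,v)$, then $L'(x,s,u,v)=\out x{\key(s)}.\pr{Dead}(u,v)$, and
 $\pr{Dead}(u,v)$.
\item $\nu c.\out g{\key(c)}.\pr{Wait}^{\mathrm{par}}(x,s,u,c)$ and
 $\pr{Wait}^\kappa(x,s,u,c)$.
\item $\nu d.\out f{\key(d)}.\pr{Fwd}(y,\key(s),v,d)$ and $\pr{Fwd}(y,\key(s),v,d)$. We
 call these two \emph{carriers of $s$ on $y$}.
\item The four states of $\pr{Probe}(u,c)$: initial, choosing, sending and listening.
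\item The states of $\pr{Test}^\kappa(s,\key(s'))$, which differ in the content of $l$.
 Let $U$ stand for $\run(\key(s'))$ or $\bang\ba{s'}$. The test is \emph{idle} if the
 content is $U$, or $s.(\ba t\prl\run(\key(s')))$, or (for par only) $s.\ba t\prl U$. It
 is \emph{fired} if the content is $\ba t\prl U$.
\end{itemize}
Apart from $J$, the halves of a piece are equal, with three exceptions. First, a ghost is
replaced in the left half by the base name that accompanies it, so its binder is vacuous
in $\Gamma^L$. Second, a $\pr{Wait}$ or a test may be \emph{mixed}, that is, par on the
left and seq on the right. Third, the halves of a test may have different contents,
provided that both are idle or both are fired. The free names of the two halves thus
differ only by ghosts.

\smallskip\noindent\emph{Invariants.}
The pieces $J$ and $K$ \emph{tie} their $e$ to their $e'$, $f$ and $g$. Every piece in
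which an $x$ is free ties it to its $u$, and likewise ties $y$ to $v$. Every piece
containing a ghost ties it to the accompanying base name. The following conditions refer
to all pieces of the template, active or not.
\begin{description}
\item[(I1)] All pieces in which a name is free tie it to the same names. If $z$ is tied
 to $z'$, then every box of the template containing the binder of $z'$ contains the
 binder of $z$.
\item[(I2)] If a mixed $\pr{Wait}(x,s,\dots)$ occurs, then no $L'(x,s,\dots)$ occurs, and
 there is no $y$ such that both an $L(x,y,\dots)$ and a carrier of $s$ on $y$ occur.
 Every mixed test has $s\ne s'$.
\end{description}
We take the templates satisfying (I1) and (I2). They are closed under contexts, and one
of them has the two processes of the statement as its readings. The only barb that a
piece contributes is the $\nm{pick}$ of an initial probe, so the readings have the same
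barbs. It remains to match reductions and to preserve the invariants.

\smallskip\noindent\emph{Case 1: unfoldings, $\run$ steps of the template, and
communications on non-private names.}
Both readings can perform these. The same binders move, except for those of ghosts, which
are vacuous on the left and can be placed anywhere by $\equiv$. We thus reach the
readings of one template $\Gamma'$. Undoing the renaming of copies maps each piece of
$\Gamma'$ to a piece of $\Gamma$ with the corresponding parameters. A violation of (I2)
in $\Gamma'$ would be mapped to one in $\Gamma$, so (I2) is preserved.

A $\run$ step only removes a box, and a $\nm{pick}$ moves no binder, so both preserve
(I1). Otherwise let $N$ be the box that is sent or unfolded, and let $z$ be tied to $z'$.
If $z$ is free in $N$, then so is $z'$ by (I1). Hence all copies still agree on the ties.
For the binders there are two possibilities.
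\begin{itemize}
\item $z$ is bound in a copy of $N$. Either $z'$ is bound in the same copy, and their
 relative position is unchanged, or the whole copy lies in the scope of $z'$.
\item $z$ is bound outside $N$. Then so is $z'$. A binder enters no box by moving, so we
 need only consider the case where the binder of $z$ moves. Then $z$, and hence $z'$, is
 free in $N$. Both binders end above the junction, that of $z$ just above it. So every
 box containing the binder of $z'$ contains that of $z$.
\end{itemize}

\smallskip\noindent\emph{Case 2: the choice of a probe, and communications on names of
the sorts $e,e',f,g,x,y$, except for outputs of $J_0$.}
Both readings perform the same step and obtain pieces of the listed forms. New probe
names are not ghosts. No new tie arises, and the free names of the messages are tied to
nothing, so (I1) is preserved. As for (I2), no link and no mixed $\pr{Wait}$ is created.
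A new carrier either has a fresh session or replaces a carrier of the same $s$ on the
same $y$. An $L'(x,s,\dots)$ arises only from an $L(x,y,\dots)$ and a carrier of $s$ on
$y$, in which case there is no mixed $\pr{Wait}(x,s,\dots)$. A mixed test arises only
from a mixed $\pr{Wait}(x,s,\dots)$ and an $L'(x,s',\dots)$, in which case $s\ne s'$.

\smallskip\noindent\emph{Case 3: communications between probes.}
Let a sending $\pr{Probe}(u,c)$ meet a listening $\pr{Probe}(u',c')$. Whichever channel
is used, both are unchanged and $\ba{\nm{hit}}$ is released beside the listener. So it
suffices that they have a common channel in one reading exactly when they have one in the
other. A common probe name that is not a ghost serves in both readings. If the common
channel is a base name, in either reading, then $u=u'$. If it is a ghost, then $u=u'$ by
(I1). In these last two cases $u$ serves in both readings.

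\smallskip\noindent\emph{Case 4: steps of tests.}
Up to $\equiv$, every transition of a half of a test is of one of these types:
\[
\begin{array}{l@{\qquad}l}
\text{idle}\lts{\ba{s'}}\text{idle},\quad\text{idle}\lts{\tau}\text{idle},
 &\text{fired}\lts{\ba{s'}}\text{fired},\quad\text{fired}\lts{\tau}\text{fired},\\
\text{idle}\lts{s}\text{fired},
 &\text{fired}\lts\tau\text{idle},\quad\text{fired}\lts\tau\text{idle}\prl M,\\
\multicolumn{2}{l}{\text{idle}\lts\tau\text{fired}\quad
 \text{(only if $\kappa=\mathrm{par}$ and $s=s'$).}}
\end{array}
\]
Conversely, each type can be performed weakly whatever the current content is. An idle
test first loads a suitable mode, and any test executes its $\run$ if necessary. By (I2),
the last type never applies to a mixed test. So an internal step of one half can be
matched by the other half. A communication on a session takes place between two tests and
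carries $\q0$; it is matched by letting both opposite halves answer. Parameters do not
change, so the invariants are preserved.

\smallskip\noindent\emph{Case 5: an output of $J_0$ in $\Gamma^L$.}
The receiver is an active $K$ with the same $e$. By (I1), these occurrences of $J$ and
$K$ also share $e'$, $f$ and $g$. Let $x,u$ be the parameters of $J$ and $y,v$ those of
$K$. The step places $\nu s$ at their junction,
$\pr{Wait}^{\mathrm{par}}(x,s,u,u)$ beside $J$, and $\pr{Fwd}(y,\key(s),v,v)$ beside $K$.

Suppose first that no $L(x,y,\dots)$ occurs in $\Gamma$. Then $\Gamma^R$ answers with
$J_3$, and the new $\pr{Wait}$ is mixed. The only carrier of the fresh $s$ is on $y$, so
(I2) holds. There is no new tie, so (I1) holds.

Suppose now that some $L(x,y,\dots)$ occurs. We claim that
\begin{quote}
(a) every box containing the binder of $u$ contains $K$, or\\
(b) every box containing the binder of $v$ contains $J$.
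\end{quote}
Otherwise, take a box containing the binder of $u$ but not $K$. By (I1) it contains the
binder of $x$, and hence $J$ and the link. Likewise, some box contains $K$ and the link
but not $J$. Both boxes contain the link, so one includes the other, which is absurd.

In case (a), $\Gamma^R$ answers with two communications between the same $J$ and $K$: the
output of $J_1$ on $e$, and then its output on $g$. The result differs from the move of
$J_0$ only in that $\nu c$ is placed at the junction and the $\pr{Wait}$ has last
parameter $c$. We declare $c$ a ghost, so that the left reading is the required one.
Every box containing the binder of $u$ contains $J$ and $K$, hence the new binder of $c$.
So (I1) holds for the new tie. In case (b), $\Gamma^R$ answers with the output of $J_2$
on $e'$, followed by the output on $f$ that this enables, received by the same $J$. Now
$d$ becomes a ghost tied to $v$, and (I1) holds for the symmetric reason. In both cases
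the fresh session has no mixed $\pr{Wait}$, so (I2) holds. \qed
\end{proof}

We now determine what a host observes. Let
$\nm{alarm}=\nm{dup}\cdot\nm{pick}\cdot\nm{pick}\cdot\nm{hit}$.

\begin{lemma}[Observation lemma]\label{lem:obs}
Let $M_o=\pr{Menu}(\W_o)$ for $o=0,1,2$, let $w\in\{A,B,\infty\}$, and let
$R=\pr{Sys}^\pm(M_0,M_1,M_2)\parallel\pr{Host}_w$. Then $R$ is sealed. If
$R\Lts{\nm{go}}R'$, there are $o\in\{0,1,2\}$, with $o\ne0$ for $\pr{Sys}^-$, and a
member $W$ of $\W_o$ such that:
\begin{enumerate}
\item $\nm{word}(n)$ is a trace of $R'$ if and only if $n\in W$, and
\item $\nm{alarm}$ is a trace of $R'$ if and only if $(w,o)$ is $(A,1)$ or $(B,2)$.
\end{enumerate}
Every such pair $(o,W)$ arises for some $R'$.
\end{lemma}
\begin{proof}
The free names of $R$ are the signals. They are kept free by $\pr{Dead}(\Names)$ and are
used only to output $\q0$, so $R$ is sealed.

The host does not passivate its location $l$ before emitting $\nm{dup}$. Until then there
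is one $J$, one $K$ and one link. The link runs inside $l$, together with $J$ if $w\ne B$
and with $K$ if $w=B$; the remaining process runs outside. Many sessions may be opened,
but the link serves only once. Hence at most one $\pr{Fwd}$ and one $\pr{Wait}$ pass
their first prefix, and at most one test exists. Since $\nm{go}$ has been emitted, this
test has fired. It has no other test to talk to, so it is a par test that holds the
capability of its own session. The $\pr{Fwd}$ and the $\pr{Wait}$ therefore belong to one
session, opened by $J_o$ for some $o\in\{0,1,2\}$. The test releases copies of $M_o$.
Exactly one of them has emitted $\nm{go}$, and the others can emit nothing before another
$\nm{go}$. This proves 1. Running a single session of $J_o$ to the end proves the last
assertion.

For 2, note that $\pr{Host}_\infty$ never emits $\nm{dup}$. Let $w=A$. There are exactly
two probes in $R'$, one beside $J$ and one beside $K$. Both are in their initial state,
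and they have no common channel. The link is spent, so no further $\pr{Wait}$ or
$\pr{Fwd}$ can start a probe, even after cloning. Thus $\nm{hit}$ requires a common
channel between the two copies of $J$'s probe that result from cloning $l$. No message
leaving $l$ contains $u$. Its binder is therefore inside $l$, and the copies get distinct
names for it. The probe has a second channel $c$ exactly when $o=1$. In that case $c$ was
sent to $K$, so its binder is outside $l$ and the copies share it. They can then emit
$\nm{pick}$, take opposite roles and produce $\nm{hit}$. The case $w=B$ is symmetric,
with $K$, $v$, $d$ and $o=2$. \qed
\end{proof}

\section{First-order semantics of HO$\pi$P}
\label{sec:sem}

A transition system is \emph{effective} if its states and labels are coded by numbers and
its transition relation is r.e. We write $\nm{tr}(p)$ for the set of weak traces of a
state $p$. Two states have the same \emph{possible futures}~\cite{rb}, written
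$p\pf p'$, if for every word $\theta$,
\[
\{\nm{tr}(r)\mid p\Lts\theta r\}=\{\nm{tr}(r')\mid p'\Lts\theta r'\}.
\]
Weakly bisimilar states have the same possible futures. Using this coarser relation makes
the impossibility result stronger.

A \emph{coordinator} for an effective transition system is an r.e.\ set of moves
$\gamma\lts{\lambda_1,\lambda_2,\sigma}\gamma'$ between coded states, with an initial
state $\gamma_0$. Each $\lambda_i$ is a visible label or empty, and $\sigma$ is a signal
or empty. Triples $(\gamma,p,q)$ then form a transition system. The components $p$ and
$q$ perform their $\tau$ steps independently. A move as above yields
$(\gamma,p,q)\lts\sigma(\gamma',p',q')$ whenever $p\lts{\lambda_1}p'$ and
$q\lts{\lambda_2}q'$. Here an empty $\lambda_i$ leaves its component unchanged, and an
empty $\sigma$ is read as $\tau$. Write $\gamma\Lts{\theta_1,\theta_2,\omega}\gamma'$ for
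a sequence of moves whose entries concatenate to the three words. Then
$(\gamma,p,q)\Lts\omega(\gamma',p',q')$ holds exactly when, for some $\theta_1,\theta_2$,
\begin{equation}\label{eq:zip}
\gamma\Lts{\theta_1,\theta_2,\omega}\gamma',\qquad
p\Lts{\theta_1}p',\qquad q\Lts{\theta_2}q'.
\end{equation}
In particular, each trace of $(\gamma,p,q)$ is witnessed by one trace of $p$ and one
trace of $q$.

\begin{definition}\label{def:sem}
A \emph{first-order semantics} consists of an effective transition system, a coordinator,
and two maps $\sem\cdot_1$, $\sem\cdot_2$ from closed processes with free names exactly
$\Names$ to states. It is
\begin{enumerate}
\item \emph{computable} if both maps are computable,
\item \emph{invariant} if $P\cong P'$ implies $\sem P_i\pf\sem{P'}_i$ for $i=1,2$, and
\item \emph{compositional} if $(\gamma_0,\sem P_1,\sem Q_2)\pf P\parallel Q$ whenever
 $P\parallel Q$ is sealed.
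\end{enumerate}
\end{definition}

The definition asks only that the interface between two processes be a sequence of finite
messages. Their content is unconstrained. In the next four lemmas, we assume a semantics
with all three properties.

The first lemma is an instance of the Rice--Shapiro argument~\cite{rogers}.

\begin{lemma}[Approximation lemma]\label{lem:approx}
Suppose $\sem{\pr{Host}_\infty}_2\Lts\theta q$. From $\theta$, $q$, $k\in\Nat$ and
$w\in\{A,B\}$ one can compute a state $q^w_k$ with
$\sem{\pr{Host}_w}_2\Lts\theta q^w_k$, in such a way that each trace of $q$ is a trace of
$q^w_k$ for all large $k$.
\end{lemma}
\begin{proof}
Let $\Theta_k$ be the finite set of traces of $q$ found in $k$ steps of enumeration. Call
a state \emph{good} if it has a $\theta$-derivative whose traces include $\Theta_k$. This
property is semi-decidable and is preserved by $\pf$. So the set of $n$ for which
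$\sem{\pr{Host}_w(T_n)}_2$ is good is r.e. By Lemma~\ref{lem:host} and invariance, it
contains every non-halting $n$. The non-halting $n$ do not form an r.e.\ set, so it also
contains a halting one. By the same lemma and invariance, $\sem{\pr{Host}_w}_2$ is good.
We find $q^w_k$ by search. \qed
\end{proof}

Fix a computable list $F_1,F_2,\dots$ of the cofinite subsets of $\Nat$, in which each
occurs infinitely often. Write $H\oplus F=\{2n\mid n\in H\}\cup\{2n+1\mid n\in F\}$. An
\emph{instance} $I$ consists of a sign $\pm$ and indices of four r.e.\ sets
$H_0,H_1,H_2,E$. It determines the sequences
\begin{align*}
\W_0&=(H_0\oplus E,\ H_0\oplus F_1,\ H_0\oplus F_2,\ \dots),\\
\W_o&=(H_o\oplus F_1,\ H_o\oplus F_2,\ \dots)\qquad(o=1,2),
\end{align*}
and the process
$\pr{Sys}(I)=\pr{Sys}^\pm(\pr{Menu}(\W_0),\pr{Menu}(\W_1),\pr{Menu}(\W_2))$, which is
computable from $I$. The instance is \emph{ideal} if $H_0=H_1=H_2=\Nat$ and $E$ is
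cofinite.

A \emph{run} of $I$ is a tuple $\rho=(\theta_1,\theta_2,\gamma,p,q)$ such that
\[
\gamma_0\Lts{\theta_1,\theta_2,\nm{go}}\gamma,\qquad
\sem{\pr{Sys}(I)}_1\Lts{\theta_1}p,\qquad
\sem{\pr{Host}_\infty}_2\Lts{\theta_2}q.
\]
The runs are r.e., uniformly in $I$. A run determines the states $D(\rho)=(\gamma,p,q)$
and $D^w_k(\rho)=(\gamma,p,q^w_k)$, where $q^w_k$ is computed from $\theta_2$ and $q$ by
Lemma~\ref{lem:approx}. Such a state \emph{shows} $n$ if it has the trace
$\nm{word}(2n)$. It \emph{contains} $n$ if it has the trace $\nm{word}(2n+1)$. It is
\emph{alarmed} if it has the trace $\nm{alarm}$. All three properties are semi-decidable.
The run $\rho$ is \emph{quiet at $k$} if neither $D^A_k(\rho)$ nor $D^B_k(\rho)$ is
alarmed.

\begin{lemma}[Run lemma]\label{lem:run}
Let $I$ be any instance.
\begin{enumerate}
\item\label{r1} Each state $D(\rho)$ or $D^w_k(\rho)$ has an \emph{option}
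 $o\in\{0,1,2\}$, with $o\ne0$ if the sign is $-$, such that the following hold. The
 state shows exactly the elements of $H_o$. If $o\ne0$, it contains cofinitely many
 numbers. A state $D^w_k(\rho)$ is alarmed if and only if $(w,o)$ is $(A,1)$ or $(B,2)$.
\item\label{r2} If $D(\rho)$ shows $n$, then so do $D^A_k(\rho)$ and $D^B_k(\rho)$ for
 all large $k$.
\item\label{r3} If the sign is $+$, some $D(\rho)$ contains exactly the elements of $E$.
\item\label{r4} If $I$ and $I'$ are ideal, then for each run of $I$ there is a run of
 $I'$ that is quiet at the same numbers $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:zip}, the states $D(\rho)$ are exactly the $\nm{go}$-derivatives of the
triple for $\pr{Sys}(I)$ and $\pr{Host}_\infty$. Each $D^w_k(\rho)$ is a
$\nm{go}$-derivative of the triple for $\pr{Sys}(I)$ and $\pr{Host}_w$. So
items~\ref{r1} and~\ref{r3} follow from compositionality and Lemma~\ref{lem:obs}.
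Item~\ref{r2} follows from \eqref{eq:zip} and Lemma~\ref{lem:approx}.

For item~\ref{r4}, all menus of ideal instances are congruent by Lemma~\ref{lem:menu}.
Hence $\pr{Sys}(I)\cong\pr{Sys}(I')$ by Proposition~\ref{prop:law}, whatever the signs.
Given a run $(\theta_1,\theta_2,\gamma,p,q)$ of $I$, invariance yields a
$\theta_1$-derivative $p'$ of $\sem{\pr{Sys}(I')}_1$ with $\nm{tr}(p')=\nm{tr}(p)$.
Replacing $p$ by $p'$ gives a run of $I'$ with the same states $q^w_k$. By
\eqref{eq:zip}, the corresponding triples have the same traces. \qed
\end{proof}

In the next two proofs we enumerate the four sets of an instance in stages. By Kleene's
recursion theorem~\cite{rogers}, the enumeration may use the indices of the very instance
that it defines, and may therefore inspect its runs. If the enumeration stops or waits
forever, the sets stay as they are at that moment, and Lemma~\ref{lem:run} applies to the
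resulting instance. All waits are dovetailed searches.

\begin{lemma}\label{lem:loud}
No run of an ideal instance is quiet at every element of an infinite r.e.\ set.
\end{lemma}
\begin{proof}
Let $G$ be an infinite r.e.\ set. By item~\ref{r4} of Lemma~\ref{lem:run}, it suffices to
build one ideal instance in which every run fails to be quiet at some $k\in G$. Take the
sign $-$ and $H_0=E=\Nat$. Stage $m=0,1,\dots$ is as follows.
\begin{enumerate}
\item Put $2m$ into $H_1$ and $2m+1$ into $H_2$.
\item For each run $\rho$ found in $m$ steps of enumeration, wait until $D^A_k(\rho)$ or
 $D^B_k(\rho)$ is seen to be alarmed for some $k\in G$.
\item Put $2m+1$ into $H_1$ and $2m$ into $H_2$.
\end{enumerate}
Suppose that the wait for $\rho$ at stage $m$ never ends. Then $2m\in H_1\setminus H_2$
and $2m+1\in H_2\setminus H_1$. If $D(\rho)$ has option 1, it shows $2m$, and so does
$D^A_k(\rho)$ for all large $k$. These states must have option 1, so they are alarmed. If
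$D(\rho)$ has option 2, then in the same way $D^B_k(\rho)$ is alarmed for all large $k$.
Since $G$ is infinite, the wait ends after all.

Every stage is therefore completed. The instance is ideal and has the required property.
\qed
\end{proof}

The second construction uses movable markers, as in the classical proof that cofiniteness
is $\Sigma^0_3$-complete~\cite{soare}.

\begin{lemma}\label{lem:quiet}
Some run of some ideal instance is quiet at every element of an infinite r.e.\ set.
\end{lemma}
\begin{proof}
Take the sign $+$. Identify runs with their codes, and fix a computable sequence
$\rho_0,\rho_1,\dots$ in which every number occurs infinitely often. We maintain a finite
set of \emph{watched} states and, for finitely many runs, a number called its
\emph{marker}. Initially there are none, and the four sets are empty. Stage $m$ is as
follows.
\begin{enumerate}
\item Put $m$ into $H_0$. Wait until every watched state shows $m$.
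\item If $m>0$, put $m-1$ into $H_1$ and $H_2$.
\item If $\rho=\rho_m$ is found to be a run in $m$ steps and has no marker, wait for one
 of two events.
 \begin{enumerate}
 \item For some $k\ge m$, both $D^A_k(\rho)$ and $D^B_k(\rho)$ show $m$. We then say that
  $\rho$ \emph{scores} $k$. Watch these two states and delete the markers of all runs
  greater than $\rho$. Put into $E$ every number up to $m$ that is not now a marker.
 \item $D(\rho)$ contains a number not yet in $E$. Make this number the marker of $\rho$.
 \end{enumerate}
\item If some watched state is seen to be alarmed in $m$ steps, stop forever.
\end{enumerate}

We first check that every stage is completed. Suppose that step 1 never ends. Each
watched state shows $m-1$, which is not in $H_1\cup H_2$. So it has option 0 and shows
$m$, a contradiction. Suppose that step 3 never ends, so that $E$ is finite. If $D(\rho)$
has option 0, it shows $m$, and event (a) occurs by item~\ref{r2} of
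Lemma~\ref{lem:run}. Otherwise it contains cofinitely many numbers, and event (b) occurs.
Suppose that we stop in step 4. Each watched state shows $m$, which is not in
$H_1\cup H_2$, so it has option 0 and is not alarmed. This is again a contradiction. It
follows that $H_0=H_1=H_2=\Nat$, and that no watched state is alarmed.

Next, suppose that a run $\rho$ and all smaller runs score only finitely often. After
their last score, $\rho$ eventually has a marker, and this marker is never deleted. It is
contained in $D(\rho)$ and never enters $E$. By item~\ref{r3} of Lemma~\ref{lem:run},
this cannot happen for every run. So there is a least run $\rho$ that scores infinitely
often.

The finitely many smaller runs eventually have permanent markers. From then on, these are
the only markers left whenever $\rho$ scores. Every other number thus enters $E$, and the
instance is ideal. The numbers that $\rho$ scores form an infinite r.e.\ set. The run
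$\rho$ is quiet at each of them, because the corresponding states are watched. \qed
\end{proof}

\begin{theorem}[No first-order semantics]\label{thm:main}
No first-order semantics of HO$\pi$P is computable, invariant and compositional.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:loud} and~\ref{lem:quiet} contradict each other. \qed
\end{proof}

We apply the theorem to the synchronous polyadic $\pi$-calculus with guarded choice,
matching and replication~\cite{pi}. Let $\approx$ be weak early bisimilarity, and let
$\approx^c$ be the congruence obtained by requiring $\approx$ under all substitutions.
The \emph{signal behaviour} of a $\pi$-process is its transition system restricted to
$\tau$ and to outputs on signals, each output being labelled by its subject only.

\begin{corollary}[No encoding into the $\pi$-calculus]\label{cor:pi}
No computable translation $\sem\cdot$ from closed HO$\pi$P processes to $\pi$-processes
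satisfies all of the following.
\begin{enumerate}
\item $P\cong P'$ implies $\sem P\approx^c\sem{P'}$.
\item $\sem{P\prl Q}$ and $\sem{\nu a.P}$ are obtained by placing the translations of the
 arguments in contexts that depend only on the operator and on the free names of the
 arguments.
\item There is a context $O$ such that, for every sealed $R$ whose free names are the
 signals, the signal behaviour of $O[\sem R]$ is weakly bisimilar to $R$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose there is one. Conditions 2 and 3 give a single context $C$ with the following
property. If $P$ and $Q$ have free names $\Names$ and $P\parallel Q$ is sealed, then the
signal behaviour of $C[\sem P,\sem Q]$ is weakly bisimilar to $P\parallel Q$. After a
computable injective renaming that fixes the signals, we may assume that two names
$z_1,z_2$ and an infinite decidable set $\mathcal F$ of further names are not signals and
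occur neither in $C$ nor in any translation.

Let $\ti w$ list the names that $C$ binds, and let
$C'=C[\out{z_1}{\ti w},\out{z_2}{\ti w}]$. Sangiorgi's factorisation
law~\cite{thesis} gives, for $U,V$ not containing $z_1,z_2$,
\[
C[U,V]\ \approx\ \nu z_1.\nu z_2.\bigl(\bang z_1(\ti w).U\prl(C'\prl\bang z_2(\ti w).V)\bigr).
\]
Indeed, firing an output on $z_i$ replaces it, up to structural congruence, by the
instance of $U$ or $V$ that it stands for. So the pairs of this shape, over all contexts
and all instances of the holes, form a weak bisimulation up to structural congruence.

Take as states the pairs $(N,U)$, where $U$ is a $\pi$-process and
$N\subseteq\mathcal F$ is a finite set containing the names of $\mathcal F$ free in $U$.
Its transitions are the early transitions of $U$ whose bound names lie in
$\mathcal F\setminus N$. They add to $N$ the names of $\mathcal F$ occurring in the
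label. This system is effective, and $U\approx U'$ makes $(\emptyset,U)$ and
$(\emptyset,U')$ weakly bisimilar. Define
\[
\sem P_1=(\emptyset,\ \bang z_1(\ti w).\sem P),\qquad
\sem Q_2=(\emptyset,\ C'\prl\bang z_2(\ti w).\sem Q).
\]
These maps are computable, and they are invariant by condition 1.

The coordinator records the names of $\mathcal F$ used so far, and it admits only outputs
whose bound names are new. It silently matches an output of one component with the
corresponding input of the other. It also lets an output on a signal occur alone, and
reports its subject. These are the rules for parallel composition, except that
restrictions at top level are left implicit. Such restrictions never bind a signal, so
they do not affect signal behaviour. Hence $(\gamma_0,\sem P_1,\sem Q_2)$ is weakly
bisimilar to the signal behaviour of $C[\sem P,\sem Q]$. The semantics is thus
compositional, which contradicts Theorem~\ref{thm:main}. \qed
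\end{proof}

\begin{remark}
Neither result assumes that inequivalent processes have inequivalent images. The proofs
use only the processes $\pr{Sys}(I)$ and the hosts, and they compose them only once.
\end{remark}

\section{Examples}
\label{sec:ex}

Any two of the three properties in Definition~\ref{def:sem} can be achieved together.

\begin{example}[Without invariance]\label{ex:code}
Let $\sem P_i$ be a state whose only transition is labelled by the code of $P$. The
coordinator reads the two codes and then simulates the reductions and signal outputs of
$P\parallel Q$. This semantics is computable and compositional. It is an extreme form of
transmitting syntax trees~\cite{vivas}, and it distinguishes all syntactically different
processes.
\end{example}

\begin{example}[Without computability]
Modify Example~\ref{ex:code} so that $\sem P_i$ emits the least code of a process
congruent to $P$. This semantics is invariant, and even fully abstract. It is also
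compositional. Indeed, congruent processes are weakly bisimilar with respect to
reductions and signal outputs, as one sees by adding $\ba f\prl\sigma.f$ in parallel for
a fresh $f$.
\end{example}

\begin{example}[Without compositionality]\label{ex:ctx}
Take closed processes as states, with three kinds of visible transitions: from $P$ to
$C[P]$, labelled $C$; from $P$ to $P'$ whenever $P\Lts{}P'$, with one fixed label; and
from $P$ to itself, labelled by a barb of some $P'$ with $P\Lts{}P'$. This system is
effective, and its bisimilarity is $\cong$ by definition. The identity map is therefore
computable and invariant. By Theorem~\ref{thm:main}, no coordinator makes it
compositional.
\end{example}

\section{Discussion and future work}
\label{sec:conc}

Example~\ref{ex:ctx} illustrates the known fact that full abstraction alone is a weak
requirement~\cite{gn}. What makes the semantics of Sangiorgi and of Jeffrey and Rathke
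useful is that the meaning of a system can be assembled from the meanings of its parts.
Theorem~\ref{thm:main} shows that HO$\pi$P has no effective transition-system semantics
with both virtues. It does not bound the number of tests that a bisimulation must make,
which is the form in which the problem is posed in~\cite{lss11}. It says that, however
the tests are chosen, an invariant and computable transition system built from them
cannot be composed. Proof methods that relate whole configurations, such as the
environmental bisimulations of~\cite{ps11}, are unaffected.

Proposition~\ref{prop:law} depends on scopes that are nested and that are copied together
with their locations. Under name creation~\cite{ps12,kh}, cloning does not rename names
that already exist, and our argument does not apply. It would be interesting to know
whether that calculus has a fully abstract compositional encoding into the
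$\pi$-calculus. Homer and Kell treat restriction as HO$\pi$P does, but their contexts are
different, so the proposition would have to be proved again for them.

Finally, our correctness requirement treats signals as labelled actions and preserves
their possible futures. We have not excluded encodings that are correct only for
may-testing, or that commit to a choice gradually, as the criteria of Gorla~\cite{gorla}
permit. Nor have we excluded encodings whose behaviour is compared with the source
through barbs alone. Whether barbed congruence can be preserved under these weaker
requirements remains open.

\end{document}
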